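\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\Ha}{\mathscr{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}[Pro]{Lemma}
\newtheorem{Thm}[Pro]{Theorem}
\newtheorem{Def}[Pro]{Definition}
\newtheorem{Cor}[Pro]{Corollary}
\newtheorem{MThm}{Theorem}
\renewcommand{\theMThm}{\Alph{MThm}}
\numberwithin{equation}{section}

\begin{document}

\title[Tangent cones and $N$-rectifiability]{Tangent cones and rectifiability modeled on subgroups of Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Following Pauls, a set is countably $N$-rectifiable if almost all of it is covered by countably many Lipschitz images of subsets of the group $N$. First, we determine the homogeneous subgroups $N$ of the Heisenberg group $\He^n$ for which approximate tangent cones isomorphic to $N$ force countable $N$-rectifiability. They are the horizontal subgroups and the copies of $\He^m$, $1\le m\le n$. No rate of convergence and no lower density bound is assumed. Second, we show that every nonabelian Carnot group contains a $C^1_H$ hypersurface which is purely unrectifiable in the sense of Pauls. In particular, in every $\He^n$ there is an intrinsic Lipschitz graph which meets each Lipschitz image of a subset of a vertical hyperplane in a null set. This answers a question of Di Donato, F\"assler and Orponen.
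\end{abstract}

\maketitle

\section{Introduction}

For a subset of Euclidean space with finite $D$-dimensional measure, rectifiability can be expressed through Lipschitz images of $\R^D$, through $C^1$ submanifolds, or through approximate tangent planes. Each description has a counterpart in Carnot groups. Pauls \cite{Pauls} generalized the first by replacing $\R^D$ with a Carnot group, or a subgroup of one, $N$. Franchi, Serapioni and Serra Cassano \cite{FSSC} generalized the second by using $C^1_H$ hypersurfaces, that is, level sets of functions whose horizontal gradient is continuous and nonzero.

Pauls proved that if $N$ is a Carnot group, then an $N$-rectifiable set has an approximate tangent cone isomorphic to $N$ almost everywhere. He obtained a converse under a much stronger hypothesis. It requires, among other things, that one fixed subgroup be tangent almost everywhere, and that the mass outside the cones be $o(r^{D\cdot depth(N)})$ instead of $o(r^D)$. He also showed that level sets have tangent cones, and pointed out that his methods give no Lipschitz parametrization of them. Two questions remained: do tangent cones imply $N$-rectifiability, and are $C^1_H$ hypersurfaces $N$-rectifiable?

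On the first question, Mattila, Serapioni and Serra Cassano \cite{MSSC} gave a positive answer for horizontal subgroups of $\He^n$. For complemented vertical tangents they obtained a covering by $C^1_H$ submanifolds, but no parametrization. (Their lower density assumption has since been removed by Idu; see the introduction of \cite{IM}.) Antonelli and Merlo \cite{AM} obtained Lipschitz parametrizations when the tangent measures are flat and the tangent subgroups have normal complements. No proper vertical subgroup of $\He^n$ has a normal homogeneous complement.

On the second question, the answer is positive for Euclidean $C^1$ surfaces in $\He^1$ (Cole and Pauls \cite{CP}) and for smooth hypersurfaces in $\He^n$ (Antonelli and Le Donne \cite{AL}, using \cite{LY}). The strongest result in all $\He^n$ is due to Di Donato, F\"assler and Orponen \cite{DFO}, who only need the horizontal normal to be H\"older continuous. They ask whether all intrinsic Lipschitz graphs of codimension one in $\He^n$ are rectifiable in the sense of Pauls. In the negative direction, Bigolin and Vittone \cite{BV} found a $C^1_H$ surface in $\He^1$ with no biLipschitz chart near one of its points. Antonelli and Le Donne \cite{AL} found, in a particular group of dimension eight, a hypersurface which is purely unrectifiable because its tangents fall into uncountably many isomorphism classes. This cannot happen in $\He^n$. The recent examples of \cite{MM} concern a different property, rectifiability for the Euclidean distance.

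We settle the first question for all homogeneous subgroups of $\He^n$. Such a subgroup is either horizontal or isomorphic to $\He^m\times\R^l$ with $m,l\ge0$ and $m+l\le n$, where $\He^0$ denotes the center. Tangent cones are understood in the left invariant sense of \cite{MSSC}, recalled in definition \ref{tangent}.

\begin{MThm}\label{A}
Let $N$ be a nontrivial homogeneous subgroup of $\He^n$ of Hausdorff dimension $D$. The following are equivalent.
\begin{enumerate}
\item Every $\Ha^D$-measurable $E\subset\He^n$ with $\Ha^D(E)<\infty$ which has, at almost every point, an approximate tangent cone isomorphic to $N$ is countably $N$-rectifiable.
\item $N$ is horizontal, or $N$ is isomorphic to $\He^m$ for some $1\le m\le n$.
\end{enumerate}
If $N\cong\He^m$ with $m\ge1$, the maps in (1) can be taken biLipschitz. If (2) fails, then some compact, purely $N$-unrectifiable set of positive measure satisfies the hypothesis of (1).
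\end{MThm}

Thus for $N=\He^m$ the converse of Pauls' theorem holds with no additional hypothesis, while for $N=\He^m\times\R$ it is false. The second question has a negative answer in every nonabelian group.

\begin{MThm}\label{B}
Let $M$ be a nonabelian Carnot group of Hausdorff dimension $Q$. There is a nonempty closed $C^1_H$ hypersurface $S\subset M$ which is purely $N$-unrectifiable whenever $N$ has dimension $Q-1$ and is either a homogeneous subgroup of $M$ or a Carnot group. Moreover:
\begin{itemize}
\item If $M=\He^n$, $n\ge1$, then $S$ is an entire intrinsic Lipschitz graph.
\item If $M$ has $\He^n$ as a graded quotient for some $n\ge2$, then $S$ can be taken to be any level set of one Euclidean $C^1$ function with nowhere vanishing horizontal gradient.
\end{itemize}
\end{MThm}

So the H\"older hypothesis of \cite{DFO} cannot be weakened to continuity, and the theorem of Cole and Pauls fails in $\He^n$ for every $n\ge2$. Corollary \ref{codim} gives examples in $\He^n$ of each codimension from $1$ to $n$. The positive part of theorem \ref{A} comes from the following substitute for the fact that a Euclidean Lipschitz graph is a Lipschitz image.

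\begin{MThm}\label{C}
Let $1\le m\le n$. There is $\kappa=\kappa(n)\in(0,1)$ with the following property. Suppose $E\subset\He^n$ and
\begin{equation}\label{flat}
\dist(p^{-1}q,\He^m)\le\kappa\,d(p,q)\qquad\text{for all }p,q\in E.
\end{equation}
Then $E$ lies in a closed set which is Ahlfors regular of dimension $2m+2$, with constant depending only on $n$, and almost all of which is covered by countably many biLipschitz images of compact subsets of $\He^m$.
\end{MThm}

This fails for $m=0$, by the examples of Antonelli and Young \cite{AY}. We do not determine the analogue of theorem \ref{A} in other ambient groups, nor the weakest modulus of continuity under which the theorem of \cite{DFO} holds.

The maps in theorem \ref{C} are built by an iteration with smoothing in the spirit of Nash \cite{Nash}, which is switched off on a small set as in the work of David and Toro \cite{DT}. A fixed point argument then attaches the map to $E$. Theorem \ref{B} rests on two different obstructions. In $\He^1$ we construct a surface almost all of which is invisible to rectifiable curves. The device of adding oscillations that follow the characteristic curves comes from Naor and Young \cite{NY}. The use of small Lipschitz functions to detect such sets is familiar from the theory of Alberti representations (\cite{Bate}, \cite{Schioppa}). In $\He^n$, $n\ge2$, we use a cylinder $x_1=\phi(x_2)$, and show that the linearized contact equation cannot follow the oscillations of $\phi$.

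Section 2 collects background and proves a Sard-type lemma. Sections 3 and 4 prove theorem \ref{C} and the positive part of theorem \ref{A}. Sections 5 and 6 construct the two surfaces, and section 7 completes the proofs of theorems \ref{A} and \ref{B}.

\section{Background on Carnot groups}

\subsection{Metrics, measures and tangents}
Let $M$ be a Carnot group with Lie algebra $V_1\oplus V_2\oplus\cdots$, Carnot-Carath\'eodory distance $d$ and identity $0$. Balls $B(p,r)$ are closed, $|A|$ is Haar measure, and $\Ha^D$ is Hausdorff measure. We write $a\approx b$ for comparability up to constants.

A \emph{homogeneous subgroup} $N$ is the exponential of a subalgebra $N_1\oplus N_2\oplus\cdots$ with $N_i\subset V_i$. With the restricted distance it has Hausdorff dimension $D=\sum i\dim N_i$, and $\Ha^D$ is a Haar measure on it. Isomorphisms are required to preserve the grading, so they are biLipschitz.

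\begin{Def}
Let $N$ be a homogeneous subgroup of some Carnot group, of dimension $D$. A set $E\subset M$ is {\bf countably $N$-rectifiable} if $\Ha^D$-almost all of it is covered by countably many Lipschitz images of subsets of $N$. It is {\bf purely $N$-unrectifiable} if it meets every such image in an $\Ha^D$-null set.
\end{Def}

\begin{Def}\label{tangent}
For a homogeneous subgroup $T\subset M$ of dimension $D$, put
\[X(p,T,s)=\{q:\dist(p^{-1}q,T)\le s\,d(p,q)\}.\]
We call $T$ an {\bf approximate tangent cone} of $E$ at $p$ if
\[\limsup_{r\to0}r^{-D}\Ha^D(E\cap B(p,r))>0\]
and $\Ha^D(E\cap B(p,r)\setminus X(p,T,s))=o(r^D)$ for every $s>0$.
\end{Def}

If $E$ is measurable and of finite measure, the upper density above is at least a constant $c(D)>0$ at almost every point of $E$ \cite[2.10.19]{Fed}. A $C^1_H$ hypersurface is locally an intrinsic Lipschitz graph, and so is locally Ahlfors regular of dimension $Q-1$ (see \cite{FS} and \cite[section 2]{AL}). At each of its points, the kernel of the differential of a defining function is an approximate tangent cone.

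We write $\He^n=\R^{2n}\times\R$ with
\[(\zeta,\tau)(\zeta',\tau')=(\zeta+\zeta',\tau+\tau'+\tfrac12\omega(\zeta,\zeta')),\]
where $\zeta=(x,y)$ and $\omega(\zeta,\zeta')=x\cdot y'-y\cdot x'$. In sections 5 and 6 we use the coordinate $t=\tau+\frac12x\cdot y$, for which
\begin{equation}\label{metric}
d(p,p')\approx|x'-x|+|y'-y|+|t'-t-x\cdot(y'-y)|^{1/2}.
\end{equation}
A homogeneous subgroup of $\He^n$ is either horizontal, that is $V\times\{0\}$ with $V$ isotropic, or of the form $V\times\R$. In the second case it is isomorphic to $\He^m\times\R^l$, where $2m$ and $l$ are the rank and nullity of $\omega|_V$.

We will use the Whitney theorem of \cite{FSSC}. Let $f$ and $\xi$ be continuous on a closed subset of $\He^n$, and suppose that
\[f(p')-f(p)-\xi(p)\cdot(\zeta'-\zeta)=o(d(p,p'))\]
uniformly on compact subsets. Then $f$ has a $C^1_H$ extension whose horizontal gradient equals $\xi$ on that set.

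\subsection{Differentiation and smoothing}
The next statement combines Pansu's theorem with the area formula (\cite{Pansu}, \cite{Magnani}, \cite{Pauls}).

\begin{Thm}\label{pansu}
Let $N$ and $M$ be Carnot groups, $D$ the dimension of $N$, $A\subset N$ measurable and $F:A\to M$ Lipschitz. For almost every $q\in A$ there is a graded homomorphism $dF_q$ with
\[d(F(q'),F(q)\,dF_q(q^{-1}q'))=o(d(q,q')),\qquad q'\in A.\]
The set where $dF_q$ is not injective has $\Ha^D$-null image.
\end{Thm}

On a Carnot group, $\nabla=(X_1,X_2,\dots)$ is the horizontal gradient, $\nabla^i$ collects all words of length $i$ in the $X_j$, and $\Delta=\sum X_j^2$. A function is \emph{affine} if its horizontal gradient is constant.

The operator $H_r=e^{r^2\Delta}$ is convolution with the dilate by $r$ of a symmetric Schwartz kernel of integral one \cite{FoS}. It fixes affine functions, and for Lipschitz $f$,
\begin{equation}\label{heat}
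\|H_rf-f\|_\infty\le Cr\Lip f,\qquad\|\nabla^iH_rf\|_\infty\le C_ir^{1-i}\Lip f\quad(i\ge1).
\end{equation}
By dominated convergence, $\nabla H_rf\to\nabla f$ as $r\to0$ at each point of differentiability. Since $\|\nabla f\|_2=\|(-\Delta)^{1/2}f\|_2$, the $L^2$ estimates we need for $H_r$ follow from the spectral theorem.

\subsection{A Sard-type lemma}
The model group $N$ need not be a Carnot group, so we need a complement to theorem \ref{pansu}.

\begin{Def}
A Borel set $Z\subset M$ has {\bf horizontal rank at most $\varrho$} if, for every Lipschitz map $F$ from a compact subset of a Carnot group into $Z$, the restriction of $dF_q$ to the first layer has rank at most $\varrho$ for almost every $q$.
\end{Def}

\begin{Lem}\label{sard}
If $Z$ has horizontal rank at most $\varrho$, and $N$ is a homogeneous subgroup of a Carnot group with $\dim N_1>\varrho$, then $Z$ is purely $N$-unrectifiable.
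\end{Lem}

\begin{proof}
Lipschitz maps extend to the closure of their domain and preserve null sets. So it suffices to show $\Ha^D(F(A))=0$ for $A\subset N$ compact and $F:A\to Z$ Lipschitz. Embed $M$ isometrically in $\ell^\infty$ and extend $F$ to an $L$-Lipschitz map $N\to\ell^\infty$, with $L\ge1$.

Fix $0<\epsilon<1$. For $j\in\mathbb N$ and $v$ in a countable dense set of unit vectors of $N_1$, let $A_{v,j}$ be the closed set of $q\in A$ such that
\[\|F(q\exp(sv))-F(q)\|\le\epsilon|s|\qquad\text{for }|s|\le1/j.\]
These sets cover almost all of $A$. Indeed, $N_1$ generates a Carnot subgroup of $N$. On each of its left cosets, at almost every point of $A$, the map $F$ has a differential which kills a unit vector of $N_1$. If such a point is a density point of $A$ in the coset, it lies in some $A_{v,j}$. Now apply Fubini's theorem.

Let $K\subset A_{v,j}$ be compact and let $\rho<\epsilon/j$. For $q\in K$ the tube
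\[T(q)=\bigcup_{|s|\le\rho/\epsilon}B(q\exp(sv),\rho)\]
has measure at least $c\rho^D/\epsilon$, and $F$ maps it into $B(F(q),2L\rho)$. Choose a maximal disjoint family of tubes $T(q_i)$. As $\rho\to0$, it has at most $C\epsilon\rho^{-D}(|K|+o(1))$ members, and the balls $B(F(q_i),4L\rho)$ cover $F(K)$. So the Hausdorff content of $F(K)$ is at most $CL^D\epsilon|K|$. Almost all of $A$ is a countable disjoint union of such sets $K$, and $\epsilon$ is arbitrary.
\end{proof}

\section{A lifting theorem}

In this section and the next, $1\le m<n$ and $D=2m+2$; the case $m=n$ of our theorems is trivial. Write $\zeta=(z,w)$, where $z\in\R^{2m}$ collects the first $m$ pairs $(x_i,y_i)$. We identify $\He^m$ isometrically with $\{w=0\}$. The map $w$ is a homomorphism, and $\dist(p,\He^m)=|w(p)|$.

Let $\mathcal K_\epsilon$ be the set of $\epsilon$-Lipschitz maps $g:\He^m\to\R^{2n-2m}$ that vanish outside $B(0,10)$. It is convex and compact in the uniform norm. We show that, off a small set, each such $g$ is the $w$-component of a biLipschitz embedding.

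\begin{Pro}\label{lift}
There are $C,\epsilon_0>0$, depending only on $n$, such that for $\epsilon\le\epsilon_0$ one can assign to each $g\in\mathcal K_\epsilon$ a map $F=F[g]:\He^m\to\He^n$ and a closed set $A\subset\He^m$ with the following properties.
\begin{enumerate}
\item $d(F(q),q)\le C\epsilon$, and $g\mapsto F[g]$ is continuous for locally uniform convergence.
\item $d(F(q)^{-1}F(q'),q^{-1}q')\le\frac1{20}d(q,q')$ for all $q,q'$. In particular, $F$ is $2$-biLipschitz.
\item $w\circ F=g$ on $A$, and $|\He^m\setminus A|\le C\epsilon^2$.
\end{enumerate}
\end{Pro}

\begin{proof}
\emph{The defect.} For a smooth map $(\Phi,\tau):\He^m\to\He^n$, the failure to preserve horizontal curves is measured by
\[e=\nabla\tau-\tfrac12\omega(\Phi,\nabla\Phi)\in\R^{2m}.\]
Multiplying the map on the right by $(v,0)$, where $v:\He^m\to\R^{2n}$, gives $(\Phi+v,\tau+\frac12\omega(\Phi,v))$. The new defect is
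\begin{equation}\label{defect}
e-\omega(v,\nabla\Phi)-\tfrac12\omega(v,\nabla v).
\end{equation}

Let $I$ be the matrix of the inclusion $\R^{2m}\to\R^{2n}$, and fix a small $\delta=\delta(n)>0$. If $|G-I|<5\delta$, then for each $b\in\R^{2n-2m}$ and $e\in\R^{2m}$ there is a unique $v\in\R^{2n}$ with $w$-component $b$ and with $\omega(v,G)=e$, column by column. This is because $\omega$ is nondegenerate on $\R^{2m}$. We write $v=J(G)(b,e)$; the linear map $J(G)$ depends smoothly on $G$. Let $\theta$ be a smooth function of $G$ which equals $1$ for $|G-I|\le\delta$ and $0$ for $|G-I|\ge2\delta$.

\emph{The iteration.} Let $r_k=\Lambda^{-k}$, with $\Lambda\ge2$ to be chosen. For a point $q$, put
\[\|f\|_{k,j}=\|f\|_{k,j}(q)=\max_{0\le i\le j}\ r_k^i\sup_{B(q,r_k)}|\nabla^if|.\]
Let $P_kf(q)=\int f(qp)\eta_k(p)\,dp$. Here $\eta_k$ is the dilate, supported in $B(0,r_k)$, of a fixed smooth probability density which is even in $z$. Then $P_k$ fixes affine functions. Differentiating the kernel, and for the second bound subtracting the affine Taylor polynomial at $q$, we get
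\begin{equation}\label{smooth}
\|P_kf\|_{k,3}\le C\sup_{B(q,2r_k)}|f|,\qquad\|f-P_kf\|_{k,2}\le Cr_k^2\sup_{B(q,2r_k)}|\nabla^2f|.
\end{equation}

Write $g=\sum_{k\ge0}g_k$, where $g_0=H_1g$ and $g_k=(H_{r_k}-H_{r_{k-1}})g$. The functions $c_k=r_k^{-1}\|g_k\|_{k,3}$ satisfy
\begin{equation}\label{input}
c_k\le C_1\epsilon,\qquad\sum_k\int c_k^2\le C_1\epsilon^2,\qquad C_1=C_1(n,\Lambda).
\end{equation}
To see this, use the semigroup property to write $g_k=H_{r_k/\sqrt2}\,\tilde g_k$. Then $r_kc_k$ is at most the convolution of $|\tilde g_k|$ with a kernel of bounded integral. Also $|\tilde g_k|\le C\Lambda r_k\epsilon$, by (\ref{heat}) and $|g|\le C\epsilon$. Finally, the spectral theorem gives
\[\sum_kr_k^{-2}\|\tilde g_k\|_2^2\le C(\Lambda)(\|g\|_2^2+\|\nabla g\|_2^2).\]

Let $F_0$ be the inclusion. Given $F_k=(\Phi_k,\tau_k)$ with defect $e_k$, define
\[G_k=P_k\nabla\Phi_k,\qquad v_k=J(G_k)\big(\theta(G_k)g_k,\,P_ke_k\big),\qquad F_{k+1}=F_k\cdot(v_k,0).\]
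We have $e_0=0$, and by (\ref{defect}),
\begin{equation}\label{newdefect}
e_{k+1}=(e_k-P_ke_k)+\omega(v_k,G_k-\nabla\Phi_k)-\tfrac12\omega(v_k,\nabla v_k).
\end{equation}

\emph{Pointwise estimates.} Put
\[b_k=r_k^{-1}\|v_k\|_{k,3},\qquad E_k=r_k^{-1}\|e_{k+1}\|_{k,2},\qquad E_{-1}=0.\]
Let $c_k'(q)=0$ if $\theta(G_k)$ vanishes on $B(q,r_k)$, and $c_k'(q)=c_k(q)$ otherwise. We claim that, for suitable $\Lambda$ and $C_*$ and all small $\epsilon$,
\begin{equation}\label{induct}
|\nabla\Phi_k-I|\le4\delta,\qquad b_{k-1}\le C_*\epsilon,\qquad E_{k-1}\le2C_1\epsilon
\end{equation}
everywhere and for all $k\ge0$, where $b_{-1}=0$. The first bound ensures that $v_k$ is defined.

Assume (\ref{induct}) up to $k$, and that $C_*\epsilon\le1$. Since $\Phi_k=\Phi_0+\sum_{j<k}v_j$ and $\Phi_0$ is affine,
\begin{equation}\label{second}
r_k^{i-1}|\nabla^i\Phi_k|\le C_*\epsilon\qquad(i=2,3).
\end{equation}
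So $\|G_k-\nabla\Phi_k\|_{k,2}$ and $r_k^i|\nabla^iG_k|$, $1\le i\le3$, are at most $CC_*\epsilon$. As $B(q,2r_k)\subset B(q,r_{k-1})$, equations (\ref{smooth}) and (\ref{newdefect}) give, at each point,
\begin{align*}
b_k&\le C_0(c_k'+\Lambda E_{k-1}),\\
E_k&\le C_0\Lambda^{-1}E_{k-1}+C_0(C_*\epsilon+b_k)b_k,
\end{align*}
with $C_0=C_0(n)\ge1$. Fix $\Lambda=4C_0$ and $C_*=C_0(1+2\Lambda)C_1$. Then $b_k\le C_*\epsilon$. Substituting the first inequality into the second gives $E_k\le\frac12E_{k-1}+c_k'$ for small $\epsilon$. Hence $E_k\le2C_1\epsilon$, and
\begin{equation}\label{conv}
b_k\le C\sum_{j\le k}2^{j-k}c_j'.
\end{equation}

To bound $\nabla\Phi_{k+1}(q)$, let $j\le k$ be the last index with $|\nabla\Phi_j(q)-I|\le3\delta$. For $j<i\le k$, (\ref{second}) shows that $|G_i-I|>2\delta$ on $B(q,r_i)$, so $c_i'(q)=0$. By (\ref{conv}), $\sum_{i=j}^kb_i(q)\le C\epsilon$. Thus
\[|\nabla\Phi_{k+1}(q)-I|\le3\delta+C\epsilon\le4\delta,\]
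which completes the induction.

\emph{The limit.} Since $d(F_{k+1},F_k)=|v_k|\le C\epsilon r_k$, the maps $F_k$ converge to a map $F=(\Phi,\tau)$, uniformly in $q$ and $g$. Each $F_k$ depends continuously on $g$ in $C^\infty_{loc}$. This proves (1).

Let $\gamma$ be a unit speed geodesic from $q$ to $q'$, of length $\ell$. The curves $\Phi_k\circ\gamma$ converge uniformly, their derivatives converge weakly, and $e_k\to0$ uniformly. So $F\circ\gamma$ is horizontal, and its horizontal velocity differs from that of $\gamma$ by at most $4\delta$. Consequently the $\zeta$-coordinates of $F(q)^{-1}F(q')$ and $q^{-1}q'$ differ by at most $4\delta\ell$. Their $\tau$-coordinates, which are symplectic areas, differ by at most $C\delta\ell^2$. The two points are therefore within distance $C\sqrt\delta\,\ell$, with $C$ independent of $\delta$. This gives (2) if $\delta$ was chosen small enough.

\emph{The good set.} Let
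\[A=\{q:|\nabla\Phi_k(q)-I|\le\delta/2\text{ for all }k\}.\]
On $A$ we have $\theta(G_k)=1$ for all $k$, by (\ref{second}). Hence $w\circ F=\sum g_k=g$ on $A$.

Put $V=\sum v_k$. By (\ref{input}) and (\ref{conv}), $\sum\|b_k\|_2^2\le C\epsilon^2$. For $j\le k$,
\[|\langle\nabla v_j,\nabla v_k\rangle|=|\langle\Delta v_j,v_k\rangle|\le C\Lambda^{j-k}\|b_j\|_2\|b_k\|_2,\]
and so $\|\nabla V\|_2\le C\epsilon$. Next, $|P_k\nabla v_j-\nabla v_j|\le C\epsilon r_k/r_j$ for $j<k$. Integration by parts gives $|P_k\nabla v_j|\le C\epsilon r_j/r_k$ for $j\ge k$. Summing,
\[|\nabla\Phi_k-I-P_k\nabla V|\le C\epsilon\le\delta/4.\]
So off $A$, the Hardy-Littlewood maximal function of $\nabla V$ is at least $c\delta$. The maximal theorem gives (3).
\end{proof}

\section{Rectifiability from cones}

We call a set \emph{flat} if it satisfies (\ref{flat}), that is, if $|w(p)-w(q)|\le\kappa\,d(p,q)$ on it.

\begin{proof}[Proof of theorem \ref{C}]
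Fix a small $\epsilon=\epsilon(n)$ and put $\kappa=\epsilon/(13\sqrt{2n})$. Extend $w|_E$ to an $(\epsilon/13)$-Lipschitz map $u:\He^n\to\R^{2n-2m}$, and let $\tilde E=\{w=u\}$. This closed set contains $E$.

\emph{Claim.} For $p_0\in\tilde E$ and $R>0$ there is a set $Y\subset\tilde E\cap B(p_0,10R)$ such that:
\begin{itemize}
\item $Y$ is a $2$-biLipschitz image of a compact subset of $\He^m$, and $\Ha^D(Y)\approx R^D$;
\item $\tilde E\cap B(p_0,R)\setminus Y$ is covered by balls centered on $\tilde E$ whose radii satisfy $\sum R_i^D\le R^D/2$.
\end{itemize}

After a translation and a dilation we may assume $p_0=0$, $R=1$ and $u(0)=0$. Let $\chi:\He^m\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $B(0,9)$ and to $0$ outside $B(0,10)$. By proposition \ref{lift}, the map
\[g\mapsto\chi\cdot(u\circ F[g])\]
sends $\mathcal K_\epsilon$ continuously into itself. By Schauder's theorem it has a fixed point $g$. Let $F$ and $A$ correspond to $g$, and put $A_0=A\cap B(0,9)$ and $Y=F(A_0)$. On $A_0$ we have $w\circ F=g=u\circ F$. Thus $Y\subset\tilde E$, and the first property holds.

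Let $p\in\tilde E\cap B(0,1)\setminus Y$, let $\rho=\rho(p)=\dist(p,Y)$, and let $F(a)$, $a\in A_0$, be a nearest point. For small $\epsilon$ the set $A_0$ meets $B(0,1/2)$, so $\rho\le2$ and $d(0,a)\le4$. Both $p$ and $F(a)$ lie in $\tilde E$, so $F(a)^{-1}p$ is within $\epsilon\rho$ of some $b\in\He^m$. The point $q=q(p)=ab$ lies in $B(0,7)$, and proposition \ref{lift}(2) gives
\[d(F(q),p)\le\tfrac1{20}(1+\epsilon)\rho+\epsilon\rho\le\rho/4.\]
Hence $F$ maps $B(q,\rho/4)$ into $B(p,3\rho/4)$. In particular, $B(q,\rho/4)\subset B(0,9)\setminus A$.

Choose disjoint balls $B(p_i,\rho(p_i))$ whose fivefold enlargements cover all such points $p$. The balls $B(q(p_i),\rho(p_i)/4)$ are then disjoint as well. So
\[\sum(5\rho(p_i))^D\le C|\He^m\setminus A|\le C\epsilon^2\le1/2,\]
which proves the claim.

Now apply the claim to each of the new balls, and repeat. After $j$ rounds, the uncovered part of $\tilde E\cap B(p_0,R)$ lies in balls with $\sum R_i^D\le2^{-j}R^D$. So the sets $Y$ cover almost all of $\tilde E\cap B(p_0,R)$, and their total measure is at most $CR^D$. The lower regularity bound is part of the claim.
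\end{proof}

To pass from approximate cones to flat sets, we adapt the covering argument of \cite[lemma 15.14]{Mattila}, which is also the model for \cite[section 6]{Pauls}. Ahlfors regularity takes the place of the projection used there.

\begin{Lem}\label{cones}
Let $E\subset\He^n$ be a Borel set with $\Ha^D(E)<\infty$, let $\mu$ be the restriction of $\Ha^D$ to $E$, and put $s=\kappa/4$. Let $E'$ be the set of $p\in E$ with
\[\mu(B(p,r)\setminus X(p,\He^m,s))=o(r^D).\]
Then almost all of $E'$ is covered by countably many flat sets.
\end{Lem}

\begin{proof}
Suppose not. Closures of flat sets are flat, so by exhaustion there is a Borel set $E''\subset E'$ of positive measure which meets every flat set in a null set. Fix $\eta>0$. Choose $r_0>0$ and a compact $K\subset E''$ of positive measure such that
\[\mu(B(p,r)\setminus X(p,\He^m,s))\le\eta r^D\qquad(p\in K,\ r\le r_0).\]
By the upper density bound, we may intersect $K$ with a ball of radius $R\le r_0/4$ and assume $\mu(K)\ge cR^D$, where $c$ depends only on $D$.

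Call $p,p'\in K$ \emph{incompatible} if $|w(p)-w(p')|>4s\,d(p,p')$. Let $h(p)$ be the supremum of $d(p,p')$ over the points $p'$ incompatible with $p$, with $h(p)=0$ if there are none. The set $\{h=0\}$ is flat, hence null. For $h(p)>0$ put
\[\Omega(p)=B(p,sh(p)/2)\cup\{p'\in K:p'\text{ is incompatible with }p\}.\]
The second set lies in $B(p,h(p))\setminus X(p,\He^m,s)$. If $p'$ is incompatible with $p$ and $d(p,p')\ge h(p)/2$, the triangle inequality puts the first set in $B(p',2h(p))\setminus X(p',\He^m,s)$. Therefore $\mu(\Omega(p))\le C\eta h(p)^D$.

Select points $p_1,p_2,\dots$ as follows. Run through the dyadic ranges $2^{-j}<h\le2^{1-j}$, from the largest to the smallest. In each range, keep choosing points outside the sets $\Omega(p_i)$ already formed until none is left. Each range contributes finitely many points, as they are uniformly separated. The sets $\Omega(p_i)$ cover $\{h>0\}$.

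If $i<j$, then $p_j\notin\Omega(p_i)$ and $h(p_j)\le2h(p_i)$. So $\{p_i\}$ is flat, and the balls $B(p_i,sh(p_i)/8)$ are disjoint. By theorem \ref{C} their centers lie on an Ahlfors regular set, whence $\sum h(p_i)^D\le CR^D$. Thus
\[cR^D\le\mu(K)\le C\eta R^D\]
with $C=C(n)$. This is false for small $\eta$.
\end{proof}

\begin{Thm}\label{positive}
Let $E\subset\He^n$ be measurable with $\Ha^D(E)<\infty$. If $E$ has an approximate tangent cone isomorphic to $\He^m$ at almost every point, then almost all of $E$ is covered by countably many biLipschitz images of compact subsets of $\He^m$.
\end{Thm}

\begin{proof}
We may assume $E$ is Borel. A symplectic matrix $\alpha$ acts on $\He^n$ by the biLipschitz automorphism $(\zeta,\tau)\mapsto(\alpha\zeta,\tau)$. The tangent at $p$ is $T=V\times\R$ with $V$ a symplectic subspace of dimension $2m$, so $\alpha_0T=\He^m$ for some symplectic $\alpha_0$. For $q\in X(p,T,s')$,
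\[|w(\alpha p)-w(\alpha q)|\le(|\alpha-\alpha_0|+|\alpha_0|s')\,d(p,q).\]
So $\alpha$ maps $X(p,T,s')$ into $X(\alpha p,\He^m,\kappa/4)$ when $\alpha$ is close to $\alpha_0$ and $s'$ is small. For such $\alpha$ we have $\alpha p\in(\alpha E)'$, in the notation of lemma \ref{cones}. Let $\alpha$ run through a countable dense set, and apply that lemma and theorem \ref{C}.
\end{proof}

\section{A level set in $\He^1$}

For a function $\phi(y,t)$, write $\nabla^\phi=\partial_y+\phi\,\partial_t$. The integral curves of $\nabla^\phi$ lift to horizontal curves on the intrinsic graph
\[\Gamma=\{(\phi(y,t),y,t):(y,t)\in\R^2\}.\]

\begin{Thm}\label{first}
There is a continuous $\phi$ such that $\Gamma$ is an intrinsic Lipschitz graph and a $C^1_H$ surface, and contains a Borel set $Z$ of horizontal rank $0$ with $\Ha^3(\Gamma\setminus Z)=0$.
\end{Thm}

We construct $\phi$ together with uniformly Lipschitz functions on $\Gamma$ which tend to zero, but whose $\nabla^\phi$-derivatives have a nonzero weak limit. In this section, \emph{periodic} means $\mathbb Z^2$-periodic, and weak convergence is in $L^2([0,1]^2)$. Fix a smooth $1$-periodic function $\chi(y)$ which vanishes to infinite order on $\mathbb Z$ and satisfies $0<\chi\le1$ elsewhere.

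\begin{Lem}\label{step}
Let $\phi$ be smooth and periodic, and let $k\ge1$. There is a sequence of pairs $(\psi,f)$ of smooth periodic functions, tending uniformly to zero, such that:
\begin{enumerate}
\item $f$ and $k\psi$ are $\frac12$-H\"older in $t$ with constant $2$;
\item $|\nabla^{\phi+\psi}(\phi+\psi)-\nabla^\phi\phi|\le k^{-2}$;
\item $|k\nabla^{\phi+\psi}f|\le2$, and $k\nabla^{\phi+\psi}f$ tends weakly to $\chi^2/2$.
\end{enumerate}
\end{Lem}

\begin{proof}
On $[0,1]\times\R$ solve $\nabla^\phi v=0$ with $v(0,t)=t$. The solution is smooth, $\partial_tv>0$, and $v(y,t+1)=v(y,t)+1$. For $r$ with $r^{-2}\in2\pi\mathbb N$, put $\vartheta=v/r^2$ and
\[\psi=\frac{r\chi\sin\vartheta}{k\sqrt{\partial_tv}},\qquad f=-\frac{r\chi\cos\vartheta}{\sqrt{\partial_tv}}.\]
These extend to smooth periodic functions. As $r\to0$, the functions $\psi$, $f$, $\nabla^\phi\psi$ and $\nabla^\phi f$ are $O(r)$. Up to errors $O(r^2)$,
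\[k^2\psi\,\partial_t\psi=-f\,\partial_tf=\chi^2\sin\vartheta\cos\vartheta,\qquad k\psi\,\partial_tf=\chi^2\sin^2\vartheta.\]
So for small $r$, the functions $f^2$ and $(k\psi)^2$ are $2$-Lipschitz in $t$. This gives (1), by splitting an interval at a zero when the sign changes. The difference in (2) equals $\nabla^\phi\psi+\psi\,\partial_t\phi+\psi\,\partial_t\psi$, which gives (2). Finally,
\[k\nabla^{\phi+\psi}f=\chi^2\sin^2\vartheta+O(r),\]
and (3) follows from the Riemann-Lebesgue lemma in the coordinates $(y,v)$.
\end{proof}

Start with $\phi_0=0$ and $\rho_0=1$. At stage $k\ge1$, apply the lemma to $\phi_{k-1}$ and pick $(\psi_k,f_k)$ with
\[\|f_k\|_\infty+\|k\psi_k\|_\infty\le\rho_{k-1}^2.\]
Put $\phi_k=\phi_{k-1}+\psi_k$. Then pick $0<\rho_k\le\rho_{k-1}/2$ with
\[\|\partial_tf_k\|_\infty+\|k\,\partial_t\psi_k\|_\infty+\|\partial_t\phi_k\|_\infty\le1/\rho_k.\]
The weak topology is metrizable on bounded sets, so we can also arrange that $k\nabla^{\phi_k}f_k\to\chi^2/2$ weakly as $k\to\infty$.

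Let $\phi=\lim\phi_k$. Then $\|\phi-\phi_k\|_\infty\le2\rho_k^2$, and therefore
\begin{equation}\label{swap}
|\nabla^\phi f_k-\nabla^{\phi_k}f_k|+|\nabla^\phi\phi_k-\nabla^{\phi_k}\phi_k|\le2\rho_k.
\end{equation}
With lemma \ref{step}(2), this shows that $\nabla^\phi\phi_k$ converges uniformly to a continuous periodic function $\nu$. For $a=(y,t)$ and $a'=(y',t')$, put
\[d_\phi(a,a')=|y'-y|+|t'-t-\phi(a)(y'-y)|^{1/2}.\]

\begin{Lem}\label{lipschitz}
Let $g$ be a finite sum $\sum c_kf_k$ or $\sum c_kk\psi_k$. If $|c_k|\le L$ for all $k$ and $|\nabla^\phi g|\le L$, then $|g(a')-g(a)|\le CL\,d_\phi(a,a')$.
\end{Lem}

\begin{proof}
First let $y=y'$ and $|t-t'|=\delta^2>0$. Let $k\ge1$ be the first index with $\rho_k<\delta$. The $j$th term changes by at most $L\delta^2/\rho_j$ if $j<k$, by at most $2L\delta$ if $j=k$, and by at most $2L\rho_{j-1}$ if $j>k$. The total is at most $8L\delta$.

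In general, use Peano's theorem to solve $\gamma'(s)=\phi(s,\gamma(s))$ with $\gamma(y)=t$. Along this curve $\phi_k$ has derivative $\nabla^\phi\phi_k$, so in the limit $\gamma''(s)=\nu(s,\gamma(s))$. Hence $|\gamma(y')-t'|\le Cd_\phi(a,a')^2$. Now follow the curve from $a$ to $(y',\gamma(y'))$, along which $g$ changes by at most $L|y'-y|$, and apply the first case.
\end{proof}

\begin{proof}[Proof of theorem \ref{first}]
Applying lemma \ref{lipschitz} to $\phi_l$ and letting $l\to\infty$ gives $|\phi(a')-\phi(a)|\le Cd_\phi(a,a')$. This is the intrinsic Lipschitz condition. By (\ref{metric}), $d_\phi$ is comparable to the distance on $\Gamma$. The set $\{d_\phi(a,\cdot)\le r\}$ has area $\approx r^3$, so $\Ha^3$ on $\Gamma$ is comparable to $dy\,dt$.

Applied to $\phi_l-\phi_k$, the lemma shows that the $d_\phi$-Lipschitz constant of $\phi-\phi_k$ tends to zero. For fixed $k$ and $d_\phi(a,a')\le1$, Taylor's formula gives
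\[\phi_k(a')-\phi_k(a)=\nabla^\phi\phi_k(a)(y'-y)+O(d_\phi(a,a')^2).\]
It follows that, uniformly,
\begin{equation}\label{cone1}
\phi(a')-\phi(a)-\nu(a)(y'-y)=o(d_\phi(a,a')).
\end{equation}
The Whitney theorem now provides a $C^1_H$ function which vanishes on $\Gamma$ and has horizontal gradient $(1,-\nu)$ there. The first horizontal field is $\partial_x$, so this function is strictly increasing in $x$ near $\Gamma$. Hence $\Gamma$ is locally its zero set, and is a $C^1_H$ surface.

Next let $u_j=\sum_{j<k\le2j}f_k$. These functions tend to zero uniformly. By lemma \ref{step}(3) and (\ref{swap}), the functions $\nabla^\phi u_j$ are uniformly bounded and tend weakly to $\frac12(\log2)\chi^2$. By lemma \ref{lipschitz}, the $u_j$ are uniformly Lipschitz on $\Gamma$. Mazur's lemma gives convex combinations $\tilde u_j$ of $u_j,u_{j+1},\dots$ such that
\[\nabla^\phi\tilde u_j\to\tfrac12(\log2)\chi^2\quad\text{almost everywhere.}\]
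Let $Z$ be the part of $\Gamma$ on which this convergence holds and $\chi\ne0$. It has full measure.

Let $K\subset\R$ be compact and let $\gamma=(x,y,t):K\to Z$ be Lipschitz. By (\ref{metric}), $\dot t=\phi(y,t)\dot y$ almost everywhere on $K$. So the derivative of $\tilde u_j(y,t)$ along $K$ is $(\nabla^\phi\tilde u_j)\dot y$, which converges boundedly to $\frac12(\log2)\chi(y)^2\dot y$. On the other hand, extend $\tilde u_j(y,t)$ linearly across the gaps of $K$. The extensions are uniformly Lipschitz and tend to zero uniformly, so their derivatives tend weakly to zero. Therefore $\dot y=0$ almost everywhere on $K$, and then $\dot x=0$ by (\ref{cone1}).

Finally, given a Lipschitz map from a compact subset of a Carnot group into $Z$, apply this along the integral lines of each horizontal basis field. By Fubini's theorem, its differential vanishes on the first layer almost everywhere.
\end{proof}

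\section{Level sets in $\He^n$ for $n\ge2$}

\begin{Thm}\label{cylinder}
There is $\phi\in C^1(\R)$ with $|\phi'|\le4$ such that, for every $n\ge2$, the hypersurface $\Sigma=\{x_1=\phi(x_2)\}\subset\He^n$ has horizontal rank at most $2n-2$.
\end{Thm}

We begin with the function $\phi$. It has a large number of scales on which it oscillates by the same relative amount.

\begin{Lem}\label{wiggle}
There is a $2\pi$-periodic $\phi\in C^1(\R)$ with $|\phi'|\le4$ and the following property. Let $j\ge1$, $\epsilon=4^{-j}$ and $K=\epsilon^{-8}$. There are scales $r_1,\dots,r_K$, with $r_1\le\epsilon^2$ and $r_{k+1}\le K^{-3}r_k$, and closed sets $G_1,\dots,G_K\subset\R$, each omitting at most a fraction $\epsilon$ of every period, such that for $x\in G_k$,
\begin{equation}\label{profile}
|\phi(x')-c_0-cx'-\epsilon^5r_k\sin(x'/r_k)|\le\epsilon^8r_k\qquad\text{when }|x'-x|\le Kr_k.
\end{equation}
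Here $c_0$ and $c$ depend on $j$, $k$ and $x$, and $|c|\le4$.
\end{Lem}

\begin{proof}
Let $\theta:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Put $\phi_{j,0}=0$ and
\[\phi_{j,k}(x)=\phi_{j,k-1}(x)+\epsilon^5r_k\,\theta(2^j\phi_{j,k-1}'(x))\sin(x/r_k),\qquad1\le k\le K.\]
The numbers $r_k=r_{j,k}$ are reciprocals of integers. They are chosen in the lexicographic order of $(j,k)$, each very small in terms of $j$ and the previous choices.

For small $r_k$, the $k$th step changes the derivative by at most $2\epsilon^5$, and only where $|\phi_{j,k-1}'|<2^{1-j}$. So $|\phi_{j,k}'|\le2^{2-j}$ for all $k$. Hence $\phi=\sum_j\phi_{j,K}$ is $C^1$, and it and all its partial sums have slope at most $4$.

By the Riemann-Lebesgue lemma, for small $r_k$ the $k$th step raises the mean square of the derivative by at most $\epsilon^{10}$. So $\phi_{j,k}'$ has mean square at most $K\epsilon^{10}=\epsilon^2$. Consequently $G_k=\{|\phi_{j,k-1}'|\le2^{-j}\}$ omits at most a fraction $\epsilon$ of each period.

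Let $x\in G_k$ and $|x'-x|\le Kr_k$. On this interval the sum of the earlier terms is affine up to $O(r_k^2)$, and the factor $\theta$ in the current term is $1+O(r_k)$. The implied constants do not depend on $r_k$. The sum of the later terms can be made uniformly smaller than $\epsilon^8r_k/2$. This gives (\ref{profile}).
\end{proof}

Now let $N$ be a Carnot group, $A\subset N$ compact and $F:A\to\Sigma$ Lipschitz. We regard the coordinates of $F$ as functions on $A$ and rename them:
\[u_0=y_1,\qquad p_0=x_1,\qquad u_i=x_{i+1},\quad p_i=-y_{i+1}\quad(1\le i<n).\]
Put $h=t-\sum_{i\ge2}x_iy_i$. By (\ref{metric}),
\begin{equation}\label{jet}
|h(a')-h(a)-p(a)\cdot(u(a')-u(a))|\le Cd(a,a')^2\qquad(a,a'\in A).
\end{equation}
Extend $U=(u_0,\dots,u_{n-1},p_1,\dots,p_{n-1})$ to a compactly supported Lipschitz map $N\to\R^{2n-1}$, and set $p_0=\phi(u_1)$ everywhere. Constants may now depend on $N$ and $F$.

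By a \emph{cycle} we mean a smooth, compactly supported horizontal vector field $\psi=\sum\psi_iX_i$ with $\sum X_i\psi_i=0$. For a cycle $\psi$ and locally Lipschitz functions $f$ and $g$, we have $\int\psi f=0$ and $\int f\,\psi g=-\int g\,\psi f$.

\begin{Lem}\label{cycle}
For every cycle $\psi$,
\[\Big|\int p\cdot\psi u\Big|\le C\int|\psi|\dist(\cdot,A).\]
\end{Lem}

\begin{proof}
For a large constant $\Lambda$, define the locally Lipschitz function
\[\hat h(q)=\min_{a\in A}\big[h(a)+p(a)\cdot(u(q)-u(a))+\Lambda d(q,a)^2\big].\]
By (\ref{jet}), the values of $h(a)+p(a)\cdot(u(q)-u(a))$ at two points $a,a'$ differ by at most $C(d(q,a)+d(q,a'))^2$. So if $\Lambda$ is large, every minimizer $a$ satisfies $d(q,a)\le2\dist(q,A)$.

The bracket corresponding to a minimizer touches $\hat h$ from above at $q$. If $\hat h$ and $u$ are differentiable at $q$, this gives $|\nabla\hat h(q)-p(a)\cdot\nabla u(q)|\le2\Lambda d(q,a)$. Hence $|\nabla\hat h-p\cdot\nabla u|\le C\dist(\cdot,A)$ almost everywhere. Since $\int\psi\hat h=0$, the lemma follows.
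\end{proof}

\begin{proof}[Proof of theorem \ref{cylinder}]
As $\nabla p_0=\phi'(u_1)\nabla u_1$, we must show that $\nabla U$ fails to be surjective almost everywhere on $A$. Suppose otherwise. By Egorov's theorem, there is a compact $A_0\subset A$ of positive measure such that $\nabla H_SU(q)$ has a uniformly bounded right inverse for all $q\in A_0$ and all small $S$, and $\nabla u_1\ne0$ on $A_0$. The gradient of a Lipschitz function vanishes almost everywhere on the preimage of a null set. So $u_1$ pushes the measure on $A_0$ forward to an absolutely continuous measure.

We use lemma \ref{wiggle} with $j$ large. Constants below do not depend on $j$.

\emph{Choice of a ball.} Put $\lambda=\epsilon^{-2}$, $\rho_k=\lambda r_k$, $s_k=\epsilon^8\rho_k$ and $S_k=\epsilon^{-8}\rho_k$. The intervals $[s_k,S_k]$ are disjoint, so by the spectral theorem
\[\sum_k\|\nabla(H_{s_k}-H_{S_k})U\|_2^2\le\|\nabla U\|_2^2.\]
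For $q\in A_0$, let $\beta_k(q)$ be the mean over $B(q,\rho_k)$ of
\[|\nabla(H_{s_k}-H_{S_k})U|^2+\dist(\cdot,A)/\rho_k.\]
On that ball $\dist(\cdot,A)\le\rho_k\le1$, and $\sum_{k:\rho_k\ge\delta}\delta/\rho_k\le2$ for every $\delta\ge0$. So Fubini's theorem gives $\sum_k\int_{A_0}\beta_k\le C$. There are $\epsilon^{-8}$ scales, so $\int_{A_0}\beta_k\le C\epsilon^8$ for some $k$. By absolute continuity, $u_1(q)\in G_k$ on at least half of $A_0$ when $j$ is large. Hence there is $q\in A_0$ with
\[\beta_k(q)\le C\epsilon^8\qquad\text{and}\qquad u_1(q)\in G_k.\]

\emph{Rescaling.} Translate and dilate $B(q,\rho_k)$ to the unit ball $B$. Subtract from $u$ and $p$ their values at $q$, and divide them by $\rho_k$. Lemma \ref{cycle} becomes
\[\int p\cdot\psi u=O(\epsilon^8)\]
for cycles $\psi$ supported in $B$ with $|\psi|\le C$. We make three replacements in this relation.

First, we replace $U$ by the rescaled $H_{s_k}U$, keeping $p_0$ the same Lipschitz function of $u_1$. By (\ref{heat}), each function moves by $O(\epsilon^8)$ and keeps a bounded gradient. The identity
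\[\int f\,\psi g-\int\hat f\,\psi\hat g=\int(f-\hat f)\psi g-\int(g-\hat g)\psi\hat f\]
shows that the error is $O(\epsilon^8)$. Second, by (\ref{profile}), we replace $p_0$ by
\[c_0'+cu_1+\epsilon^7\sin(\lambda u_1+\vartheta),\]
where $c_0'$ and $\vartheta$ are constants. The error is again $O(\epsilon^8)$. Third, since $\int u_1\psi u_0=-\int u_0\psi u_1$, we absorb the term $cu_1$ by renaming $p_1-cu_0$ as $p_1$. Keeping the old names for the new functions, we obtain
\begin{equation}\label{key}
\epsilon^7\int\sin(\lambda u_1+\vartheta)\,\psi u_0+\sum_{i\ge1}\int p_i\,\psi u_i=O(\epsilon^8).
\end{equation}

By (\ref{heat}), $\nabla H_{S_k}U$ varies by $O(\epsilon^8)$ on the ball. So the choice of $q$ and the Poincar\'e inequality on $B$ \cite{Jerison} let us write the new $U$ as $\bar U+\tilde U$. Here $\bar U$ is affine, $\nabla\bar U$ is bounded and has a bounded right inverse, and
\begin{equation}\label{dev}
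\|\tilde U\|_{L^2(B)}+\|\nabla\tilde U\|_{L^2(B)}\le C\epsilon^4.
\end{equation}

\emph{Choice of a cycle.} Pick horizontal left invariant fields $V$ and $X$ of bounded norm such that
\[V\bar u_0=1,\qquad V\bar u_i=V\bar p_i=0\quad(i\ge1),\qquad X\bar u_1=1.\]
Fix an integer $\sigma\ge2$ at least the step of $N$. Expanding $(\operatorname{ad}X)^\sigma V=0$ gives $VX^\sigma=X\mathcal D$, where
\[\mathcal D=\sum_{l=1}^\sigma(-1)^{l-1}\binom\sigma lX^{l-1}VX^{\sigma-l}.\]
Thus $\psi=(X^\sigma g)V-(\mathcal Dg)X$ is a cycle for every test function $g$.

Let $\ell=\lambda\bar u_1+\vartheta$, so that $X\ell=\lambda$ and $V\ell=0$. Fix a smooth $\chi\ge0$ supported in the interior of $B$ with $\int\chi=1$, and take
\[g=\operatorname{Im}\big((\mathrm i\lambda)^{-\sigma}e^{\mathrm i\ell}\chi\big).\]
Each term of $\mathcal D$ contains only $\sigma-1$ factors $X$. Therefore
\[X^\sigma g=\chi\sin\ell+O(\lambda^{-1}),\qquad\mathcal Dg=\lambda^{-1}\operatorname{Im}(e^{\mathrm i\ell}\chi_1),\]
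where $\chi_1$ is supported in $B$ and bounded in $C^1$. In particular, $|\psi|\le C$.

\emph{Evaluation.} By (\ref{dev}), the first integral in (\ref{key}) is
\[\int\chi\sin^2\ell+O(\lambda^{-1}+\lambda\epsilon^4)=\tfrac12+O(\epsilon^2).\]
For $i\ge1$, write
\[\int p_i\,\psi u_i=\int\bar p_i\,\psi\bar u_i+\int\tilde p_i\,\psi\bar u_i-\int\tilde u_i\,\psi\bar p_i+\int\tilde p_i\,\psi\tilde u_i.\]
By the choice of $V$, both $\psi\bar u_i$ and $\psi\bar p_i$ are bounded constant multiples of $\mathcal Dg$. The first term vanishes, because the adjoint of $\mathcal D$ kills affine functions. In the second and third terms we integrate by parts once, using $e^{\mathrm i\ell}=(\mathrm i\lambda)^{-1}Xe^{\mathrm i\ell}$. By (\ref{dev}), they are $O(\lambda^{-2}\epsilon^4)=O(\epsilon^8)$. The last term is $O(\epsilon^8)$ by (\ref{dev}).

So (\ref{key}) reads $\frac12\epsilon^7=O(\epsilon^8)$, which is false for large $j$.
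\end{proof}

\section{Purely unrectifiable sets}

\begin{proof}[Proof of theorem \ref{B}]
Let $\varrho=\dim V_1$. A nonzero functional $\xi$ on $V_2$ defines a nonzero alternating form $\xi([\cdot,\cdot])$ on $V_1$, of some rank $2n$. Divide by the radical of this form, by $\ker\xi$, and by the higher layers. This gives a surjective graded homomorphism $\pi:M\to\He^n$. If $M$ has such a quotient with $n\ge2$, we use that one.

If $n\ge2$, put $S=S'=\pi^{-1}(\Sigma)$. If $n=1$, put $S=\pi^{-1}(\Gamma)$ and $S'=\pi^{-1}(Z)$. In both cases $S$ is a closed $C^1_H$ hypersurface. By theorems \ref{first} and \ref{cylinder}, $S'$ has horizontal rank at most
\[(2n-2)+(\varrho-2n)=\varrho-2.\]
Moreover, $\Ha^{Q-1}(S\setminus S')=0$. Indeed, when $n=1$, comparing volumes shows that within a fixed bounded set the preimage of a ball of small radius $r$ is covered by $Cr^{4-Q}$ balls of radius $r$. So preimages of $\Ha^3$-null sets are $\Ha^{Q-1}$-null.

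A homogeneous subgroup of $M$ of dimension $Q-1$ has a first layer of dimension $\varrho-1$, so lemma \ref{sard} applies to it. Now let $N$ be a Carnot group of dimension $Q-1$, and let $F$ be a Lipschitz map from a compact subset of $N$ into $S'$. If $dF_q$ is injective, its image is such a subgroup, so $dF_q$ has rank $\varrho-1$ on the first layer. This happens almost nowhere. By theorem \ref{pansu}, the image of $F$ is null.

Both $\Gamma$ and $\Sigma$ are entire intrinsic Lipschitz graphs over $\{x_1=0\}$; for $\Sigma$ this follows from $|\phi'|\le4$. When $n\ge2$, the level sets of $(x_1-\phi(x_2))\circ\pi$ are left translates of $S$.
\end{proof}

\begin{Cor}\label{codim}
Let $m\ge0$, $l\ge1$ and $n=m+l$. There is a closed $C^1_H$ submanifold $S\subset\He^n$ of codimension $l$, with all tangents isomorphic to $\He^m\times\R^l$, which is purely $N$-unrectifiable for every homogeneous subgroup $N\subset\He^n$ of dimension $2n+2-l$.
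\end{Cor}

\begin{proof}
The subgroup $M=\{x_i=0\text{ for }i>m+1\}$ is isomorphic to the Carnot group $\He^{m+1}\times\R^{l-1}$. Let $S\subset M$ be the hypersurface just constructed, with $\pi$ the projection onto $\He^{m+1}$. Its tangents are products of a vertical hyperplane of $\He^{m+1}$ with $\R^{l-1}$. By the Whitney theorem its defining function extends to $\He^n$, so $S$ is a $C^1_H$ submanifold of codimension $l$. The set $S'$ has horizontal rank at most $2n-l-1$, while $\dim N_1\ge2n-l$. Now apply lemma \ref{sard}.
\end{proof}

The center $\He^0$, which is $\R$ with a multiple of the distance $|\cdot|^{1/2}$, is the only subgroup left. For it we combine a lacunary curve of the kind studied by Kozhevnikov \cite{Koz} with a gap counting argument like that of Mart\'in and Mattila \cite{MaMa}.

\begin{Pro}\label{center}
There is a compact Ahlfors $2$-regular set $E\subset\He^1$ which has the center as an approximate tangent cone at every point and is purely $\He^0$-unrectifiable.
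\end{Pro}

\begin{proof}
Identify $\R^2$ with $\mathbb C$ and let $z_k(s)=2^{-k}e^{\mathrm i4^ks}$ for $k\ge0$. For $j\ne k$, the integral of $\omega(z_j,z_k')$ over any interval is $O(2^{-j-k})$. So we may define
\[\gamma(s)=\Big(\sum_kz_k(s),\ \frac12\sum_{j\ne k}\int_0^s\omega(z_j,z_k')\Big).\]
Let $\delta>0$ be small and put $m_k=\min(2^{-k},2^k\delta)$, so that $\sum m_k\le C\sqrt\delta$. The $\zeta$-coordinate of $\gamma(s)^{-1}\gamma(s+\delta)$ is $O(\sqrt\delta)$. Its $\tau$-coordinate is
\[\frac12\sum_{j\ne k}a_{jk}-\frac12\sum_k4^{-k}\sin(4^k\delta),\qquad a_{jk}=\int_s^{s+\delta}\omega(z_j-z_j(s),z_k').\]
We have $|a_{jk}|\le Cm_jm_k$. This is immediate if $4^k\delta\le1$, follows by integration by parts if $4^j\delta\le1$, and otherwise follows from the bound at the start of the proof. So the first sum is $O(\delta)$. The second is $\delta\log_4(1/\delta)+O(\delta)$. Hence, for all sufficiently small $\delta$,
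\[d(\gamma(s),\gamma(s+\delta))^2\approx h(\delta):=\delta\log_2(1/\delta).\]
In particular, the distance of $\gamma(s)^{-1}\gamma(s+\delta)$ from the center is negligible compared with its distance from $0$.

Let $\delta_j=2^{-4^j}$ and fix a large $j_0$. Start from $[0,\delta_{j_0}]$. At stage $j>j_0$, divide each remaining interval into intervals of length $\delta_j$ and keep every fourth one. This leaves $n_j=h(\delta_{j_0})/h(\delta_j)$ intervals, at mutual distances at least $\delta_j$. Give them equal mass. For $\delta_j\le\delta\le\delta_{j-1}$, an interval of radius $\delta$ centered on the limiting Cantor set has mass $\approx4^j\delta\approx h(\delta)$. So the image $E$ of this Cantor set under $\gamma$ is Ahlfors $2$-regular, and it has the required tangents.

Suppose $A\subset\R$ is compact, $f:A\to E$ is $\frac12$-H\"older, and $\Ha^2(f(A))>0$. Then $f(A)$ meets at least $cn_j$ pieces of stage $j$. Their preimages partition $A$, and lie at mutual distances at least $c'/n_j$. So $\R\setminus A$ has at least $cn_j-1$ bounded components of length at least $c'/n_j$. But the lengths of the bounded components are summable, so only $o(1/r)$ of them have length at least $r$ as $r\to0$. This is a contradiction.
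\end{proof}

\begin{proof}[Proof of theorem \ref{A}]
If $N$ is horizontal, statement (1) is contained in \cite[theorem 3.14]{MSSC}. If $N\cong\He^m$ with $1\le m<n$, it is theorem \ref{positive}, and for $m=n$ it is trivial.

Otherwise, either $N\cong\He^m\times\R^l$ with $l\ge1$ and $m+l\le n$, or $N$ is the center. In the first case, take $S\subset\He^{m+l}\subset\He^n$ from corollary \ref{codim}, and intersect it with a closed ball centered on $S$. In the second case, use proposition \ref{center}. In both cases we get a compact, purely $N$-unrectifiable set of positive finite measure which has approximate tangent cones isomorphic to $N$ almost everywhere.
\end{proof}

\end{document}
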